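# A Krylov–Röckner theorem for stochastic reaction–diffusion systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove strong existence and pathwise uniqueness for systems of $n$ stochastic reaction–diffusion equations on a torus of any dimension. The reaction term and the gradient of the noise coefficient need only belong to $L^q_tL^p_u$, with $p,q\ge2$ and $n/p+2/q<1$. The noise is Lipschitz in space and has to be elliptic only at each point separately, so $n$ Brownian motions suffice. Uniqueness holds among all solutions with square integrable drift. The theorem fails whenever $n/p+2/q>1$.

*Mathematics Subject Classification (2020):* 60H15, 60H50, 35K57.

## 1. Introduction

We study the system
$$du=\big(D\Delta u+b(t,x,u)\big)\,dt+\sum_{k\ge1}\sigma^k(t,x,u)\,dW^k \tag{1.1}$$
for $u:[0,T]\times\mathbb T^d\to\mathbb R^n$. Here $D=\operatorname{diag}(\nu_1,\dots,\nu_n)$ has positive entries and the $W^k$ are independent real Brownian motions. The state variable in the coefficients is denoted by $y$.

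Two model cases, both with $n\ge2$ and only $n$ Brownian motions, are the singular central force
$$b(y)=\pm\,y/|y|^{1+\beta},\qquad 0\le\beta<1,\qquad \sigma=I, \tag{CF}$$
and a switching reaction with a non-Lipschitz noise coefficient,
$$b(x,y)=\sum_j c_j(x)f_j(y),\qquad \sigma(y)=\big(1+(|y|\wedge1)^\alpha\big)I,\qquad 0<\alpha<1. \tag{SW}$$
In (SW) the sum is finite, the $c_j$ are Lipschitz, and the $f_j$ are Borel functions of at most linear growth.

Without the Laplacian, (1.1) is an SDE in $\mathbb R^n$. By theorems of Krylov and Röckner [KR05] and Zhang [Zha11], that SDE is strongly well posed if $\sigma$ is uniformly continuous and elliptic, and
$$b,\ \nabla_y\sigma\in L^q_tL^p_y,\qquad p,q\in[2,\infty),\qquad \delta:=1-\frac np-\frac2q>0. \tag{1.2}$$
To our knowledge it has been open whether this remains true for parabolic systems. The standard methods do not apply. Systems have no comparison principle. The drift need not lie in the range of the noise, which excludes Girsanov's theorem. Moreover, the Kolmogorov operator on $L^2(\mathbb T^d)$ may degenerate in all but $n$ directions.

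We show that (1.2) is nevertheless sufficient for all $d$ and $n$, provided that the coefficients are Lipschitz in $x$ in a suitable norm and $\sigma$ is Hölder continuous in $y$ of some positive order.

### 1.1 Literature overview

Regularisation by noise for SDEs goes back to Zvonkin [Zvo74] and Veretennikov [Ver80], who treated bounded drifts. The theory under (1.2) was developed in [KR05, Zha11, XXZZ20].

For the scalar heat equation in $d=1$ with space-time white noise, measurable drifts were treated in [GP93, BGP94] by Girsanov's theorem and comparison. Distributional drifts were reached by stochastic sewing in [ABLM24, DHL24].

A second line of work regards the SPDE as an SDE in a Hilbert space, with additive noise acting on every mode. Da Prato and Flandoli [DF10] treated Hölder drifts. Bounded measurable drifts were treated in [DFPR13] for almost every initial datum, under assumptions that force $d=1$ for the heat equation. For general Hölder drifts, the heat equation is covered up to $d=3$ in [ABOS25] and up to $d=7$ in [ABGS26], with a lower bound on the Hölder exponent that depends on $d$. These papers allow nonlocal drifts and rougher noise, which we do not.

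Regularisation by a sufficiently irregular path that is constant in space is studied in [CH23, BH23]. For scalar equations with coloured noise, Hölder noise coefficients can be handled by the Yamada–Watanabe method [MPS06].

| | Dimension | Noise | Drift |
|---|---|---|---|
| [GP93, BGP94, ABLM24, DHL24] | $d=1$, scalar | space-time white | measurable or distributional |
| [DFPR13] | $d=1$ | additive, all modes | bounded; a.e. initial datum |
| [ABOS25] | $d\le3$ | additive, all modes | Hölder |
| [ABGS26] | $d\le7$ | additive, all modes | Hölder |
| Theorem 2.1 | all $d$ and $n$ | Sobolev multiplicative; rank $n$ suffices | unbounded, as in (1.2) |

*Table 1. Pathwise uniqueness for heat equations with irregular drift.*

### 1.2 Proof strategy and power counting

The rescaling $u\mapsto\rho^{-1}u(\rho^2t,\rho x)$ preserves the heat operator and the strength of the noise. It multiplies the norms in (1.2) by $\rho^\delta$, whatever the value of $d$. This suggests that functions $g(u)$ with $g\in L^q_tL^p_y$ are small on small parabolic cylinders. We therefore work in Morrey spaces, in three steps.

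* **Occupation estimate.** The conditional mean of $g(u_t(x))$ involves only the conditional law of one vector in $\mathbb R^n$. This is exploited for Gaussian convolutions in [ABLM24, DGK26]. We study that law through the Itô process $r\mapsto e^{(t-r)D\Delta}u_r(x)$, using the frozen coefficient method of [FP10, DR14, Rom18]. Killing the process at a suitable random rate gives an estimate that is linear in the drift energy, so the drift can be absorbed.
* **Regularity.** The occupation estimate implies that $\nabla u$ is bounded and that $\Delta u$ is a function. Hence $t\mapsto u_t(x)$ is a semimartingale, and Zvonkin's transformation can be applied at each $x$.
* **Energy estimate.** The transformation does not commute with $D\Delta$. The resulting errors have coefficients in a subcritical Morrey space. We absorb them with a stochastic inequality of Adams type. For related deterministic inequalities and SPDE estimates, see [Kry21, Kry22].

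Section 2 contains the statement and Section 3 the a priori estimates. The theorem is proved in Section 4. Section 5 treats the examples and sharpness.

## 2. Setting and statement

Fix $T>0$, and fix $p,q,\delta$ as in (1.2). Functions on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ are identified with periodic functions on $\mathbb R^d$. Filtrations satisfy the usual conditions, and $\mathbb E_s$ denotes conditional expectation given $\mathcal F_s$. We regard $\sigma=(\sigma^k)$ as a Hilbert–Schmidt operator from $\ell^2$ to $\mathbb R^n$, and put $P_t=e^{tD\Delta}$.

Let $\mathbb L=L^q(0,T;L^p(\mathbb R^n))$. For a Borel function $g(t,x,y)$ set
$$\|g\|_*=\sup_x\|g(\cdot,x,\cdot)\|_{\mathbb L},$$
and write $g(u)$ for the field $g(t,x,u_t(x))$.

**Assumption 2.1.** The coefficients $b,\sigma$ are Borel. There are $K\ge1$, $\alpha\in(0,1]$ and a Borel function $g_0\ge0$ with $\|g_0\|_*\le K$ such that
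$$K^{-1}I\le\sigma\sigma^*\le KI,\qquad |b(t,x,y)|\le K(1+|y|)+g_0(t,x,y),$$
$$|\sigma(t,x,y)-\sigma(t,x',y')|\le K\big(|x-x'|+|y-y'|^\alpha\big).$$

**Assumption 2.2.** Each $\sigma(t,x,\cdot)$ is weakly differentiable. For every $R>0$ there is $K_R$ such that, with $b^R=\mathbf 1_{|y|\le R}\,b$,
$$\|\mathbf 1_{|y|\le R}\nabla_y\sigma\|_*\le K_R,\qquad \|b^R(\cdot,x,\cdot)-b^R(\cdot,x',\cdot)\|_{\mathbb L}\le K_R|x-x'|.$$

A *solution* of (1.1) is a continuous adapted $L^2(\mathbb T^d;\mathbb R^n)$-valued process $u$ such that, almost surely, $b(u)\in L^2([0,T]\times\mathbb T^d)$ and
$$u_t=P_tu_0+\int_0^tP_{t-r}B_r\,dr+\int_0^tP_{t-r}\Sigma_r\,dW_r,\qquad B:=b(u),\quad \Sigma:=\sigma(u). \tag{2.1}$$
The condition on $b(u)$ is the analogue of the one imposed in [KR05].

**Theorem 2.1.** *Let Assumptions 2.1 and 2.2 hold, and let $u_0:\mathbb T^d\to\mathbb R^n$ be Lipschitz.*

1. *Equation (1.1) has a solution adapted to the augmented filtration of $W$. Any two solutions on the same filtered space, with the same $W$ and $u_0$, are indistinguishable.*
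2. *Almost surely, $u$ is continuous, $\nabla u$ is bounded and $\nabla^2u$ is square integrable on $[0,T]\times\mathbb T^d$.*
3. *For all $L,\varepsilon>0$ there is $C$ such that any two solutions $u,\tilde u$ driven by the same $W$, with $\|u_0\|_{W^{1,\infty}},\|\tilde u_0\|_{W^{1,\infty}}\le L$, satisfy*
$$\mathbb P\Big(\sup_{t\le T}\|u_t-\tilde u_t\|_{L^2}>C\|u_0-\tilde u_0\|_{L^2}\Big)\le\varepsilon. \tag{2.2}$$

**Remark 2.1.** Take $\sigma=I$, $b$ independent of $x$, and $u_0$ constant. Uniqueness and translation invariance make $u$ constant in space, so part 1 contains the theorem of [KR05] for $b\in\mathbb L$. We do not treat the critical line $\delta=0$.

## 3. Preliminaries

Fix $L$ and consider only deterministic initial data with $\|u_0\|_{W^{1,\infty}}\le L$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. Unless stated otherwise, constants in $\lesssim$ depend only on $d,n,D,T,p,q,K,\alpha,L$ and the exponents in the statement. A random variable built from a solution is called *tight* if it is bounded in probability, uniformly over all such solutions.

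Let $\mathcal C^\kappa$ be the Hölder space on $[0,T]\times\mathbb T^d$ for the distance $|t-t'|^{1/2}+|x-x'|$. Let $\mathbb B_\rho(x)$ be the ball of radius $\rho$ about $x$. For $\rho\le1$ and $t\le T$ put $Q_\rho(t,x)=((t-\rho^2)_+,t)\times\mathbb B_\rho(x)$. The Morrey norms are
$$\|F\|_{\mathcal M^\kappa}^2=\sup_{\rho,t,x}\ \rho^{-d-2\kappa}\int_{Q_\rho(t,x)}|F|^2,\qquad 0\le\kappa\le1.$$

If $F$ is predictable, then $t\mapsto\|\mathbf 1_{[0,t]}F\|_{\mathcal M^\kappa}$ is adapted, nondecreasing and left-continuous. Its first passage time $\tau$ above a level $N$ is therefore a stopping time, and $\|\mathbf 1_{[0,\tau]}F\|_{\mathcal M^\kappa}\le N$. The same is true for the $L^\infty$ norm.

We use the following facts.

* **(Kernels)** Let $k_h(x)=h^{-d/2}(1+|x|/\sqrt h)^{-d-1}$ on $\mathbb R^d$. This is comparable to the Poisson kernel at height $\sqrt h$. Hence, for the heat kernel $\mathsf p_h$ of any component of $P_h$,
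$$k_h*k_{h'}\lesssim k_{h+h'},\qquad k_h\asymp k_{h'}\ \text{ if }h\asymp h',\qquad |\partial_h^i\nabla^j\mathsf p_h|\lesssim h^{-i-j/2}k_h. \tag{3.1}$$
Covering $\mathbb R^d$ by balls of radius $\sqrt h$ gives, for intervals $I$ of length at most $h\le T$,
$$\int_Ik_h*|F_r|^2(x)\,dr\lesssim h^\kappa\|F\|^2_{\mathcal M^\kappa}. \tag{3.2}$$

* **(Moments of Morrey norms)** Suppose that $\big\|\int_{Q_\rho}|F|^2\big\|_{m/2}\le A^2\rho^{d+2\kappa}$ for all cylinders, and that $m(\kappa-\kappa')>d+2$. Summing over $O(2^{j(d+2)})$ cylinders at each scale $2^{-j}$ gives
$$\big\|\,\|F\|_{\mathcal M^{\kappa'}}\big\|_m\lesssim A. \tag{3.3}$$

* **(Garsia's lemma)** Let $A$ be adapted, absolutely continuous and nondecreasing on $[s,s']$, with $A_s=0$. Suppose that $\mathbb E_r[A_{s'}-A_r]\le\mathbb E_r\Xi$ for all $r\in[s,s']$. Then $\|A_{s'}\|_m\le m\|\Xi\|_m$ for $m\ge2$. Indeed, after truncating $A$,
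$$\mathbb EA_{s'}^m=m(m-1)\,\mathbb E\int_s^{s'}(A_{s'}-A_r)A_r^{m-2}\,dA_r\le m\,\mathbb E[\Xi A_{s'}^{m-1}].$$

* **(Maximal function)** Let $M$ be the Hardy–Littlewood maximal operator in $y$. A continuous, weakly differentiable function $\phi$ satisfies
$$|\phi(y)-\phi(y')|\lesssim|y-y'|\big(M|\nabla\phi|(y)+M|\nabla\phi|(y')\big) \tag{3.4}$$
for all $y\ne y'$; see [Haj96]. Apply this to $\sigma$ multiplied by a cutoff in $y$. Under Assumption 2.2 we obtain $g_R$ with $\|g_R\|_*<\infty$ and
$$|\sigma(t,x,y)-\sigma(t,x,y')|\le\big(g_R(t,x,y)+g_R(t,x,y')\big)|y-y'|,\qquad |y|,|y'|\le R. \tag{3.5}$$

* **(Parabolic regularity)** Let $\mathbb W$ be the Banach space of functions $V\in L^q(0,T;W^{2,p}(\mathbb R^n))$ with $\partial_tV\in\mathbb L$ and $V(T)=0$. It embeds into $C([0,T];C^1_b)$ by [KR05, Lemma 10.2]. By [XXZZ20, Section 3] and Sobolev embedding, for each $x$, each $\mu\ge1$ and each $f\in\mathbb L$, the equation
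$$\partial_tV+\tfrac12\sigma\sigma^*(\cdot,x,\cdot):\nabla_y^2V-\mu V=f$$
has a unique solution in $\mathbb W$. Uniformly in $x$ and $\mu$,
$$\|V\|_{\mathbb W}+\mu^{\delta/4}\|V\|_{C([0,T];C^1_b)}\lesssim\|f\|_{\mathbb L}. \tag{3.6}$$

We begin with the linear equation.

**Lemma 3.1.** *Let $0<\kappa'<\kappa<1$ and let $m$ be large enough. Let $F,f,S$ be predictable fields such that $A=\|F\|_{\mathcal M^\kappa}+\|f\|_{\mathcal M^\kappa}+\|S\|_{\mathcal M^\kappa}$ belongs to $L^m(\Omega)$. Then the solution of*
$$d\zeta=(D\Delta\zeta+\operatorname{div}F+f)\,dt+S\,dW,\qquad\zeta_0=0,$$
*satisfies $\big\|\,\|\zeta\|_{\mathcal C^{\kappa'}}+\|\nabla\zeta\|_{\mathcal M^{\kappa'}}\big\|_m\lesssim\|A\|_m$.*

*Proof.* Split the mild formula for $\zeta_t(x)$ into dyadic blocks $t-r\in[h/2,h]$. By (3.1), (3.2) and Cauchy–Schwarz, one block contributes at most $Ch^{\kappa/2}A$ to the drift integral. It contributes at most $Ch^\kappa A^2$ to the quadratic variation of the stochastic integral.

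Now compare two points at parabolic distance $\rho$. For $h\gtrsim\rho^2$, subtracting the two kernels gains a factor $\rho/\sqrt h$. For $h\lesssim\rho^2$, we estimate the two integrals separately. Since $0<\kappa<1$, summation and the Burkholder–Davis–Gundy (BDG) inequality bound the increment in $L^m$ by $C\rho^\kappa\|A\|_m$. Kolmogorov's criterion then gives $\big\|\,\|\zeta\|_{\mathcal C^{\kappa''}}\big\|_m\lesssim\|A\|_m$, where $\kappa''=(\kappa+\kappa')/2$.

For the gradient, fix $Q_\rho(t,x)$, and put $s=(t-\rho^2)_+$ and $c=\zeta_s(x)$. Let $\chi$ be a cutoff between $\mathbb B_\rho(x)$ and $\mathbb B_{2\rho}(x)$. The process $\zeta$ is also the variational solution, so Itô's formula applies to $\int\chi^2|\zeta-c|^2$. Together with Young's inequality, it gives
$$\int_{Q_\rho}|\nabla\zeta|^2\lesssim\rho^d\sup_{[s,t]\times\mathbb B_{2\rho}}|\zeta-c|^2+\rho^{d+2\kappa}A^2+\Big|\int_s^t\big\langle\chi^2(\zeta-c),S\,dW\big\rangle\Big|. \tag{3.7}$$
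The martingale has quadratic variation at most $C\rho^{2d+4\kappa''}\|\zeta\|^2_{\mathcal C^{\kappa''}}A^2$. Hence the left side has $L^{m/2}$ norm at most $C\rho^{d+2\kappa''}\|A\|_m^2$. We conclude by (3.3). ∎

The next two lemmas are finite-dimensional.

**Lemma 3.2.** *Let $X$ be an $\mathbb R^n$-valued random variable and let $\eta>0$. Suppose that for every $h\in(0,1]$ there are a $\sigma$-field $\mathcal G_h$ and a decomposition $X=X_h+\mathcal N_h+e_h$ such that:*

* *$X_h$ is $\mathcal G_h$-measurable;*
* *given $\mathcal G_h$, the vector $\mathcal N_h$ is centred Gaussian, with covariance between $K^{-1}hI$ and $KhI$;*
* *$\|e_h\|_m\le C_mh^{1/2+2\eta}$ for every $m$.*

*Then $X$ has a density bounded by a constant that depends only on $n,K,\eta$ and $(C_m)$.*

*Proof.* Let $\gamma_h$ be the Gaussian density with covariance $hI$. Put
$$\Psi(h)=1+\sup_y\mathbb E\gamma_h(X-y).$$
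This function is finite, and it is nonincreasing by the semigroup property. It suffices to bound it as $h\to0$.

The event $E_h=\{|e_h|\le h^{1/2+\eta}\}$ satisfies $\mathbb P(E_h^c)\lesssim h^{m\eta}$ for every $m$. Also $\mathbb P(|\mathcal N_h|\le\sqrt h\mid\mathcal G_h)\gtrsim1$. Therefore
$$\mathbb P(|X_h-y|\le\sqrt h)\lesssim\mathbb P(|X-y|\le3\sqrt h)+\mathbb P(E_h^c)\lesssim h^{n/2}\Psi(h).$$
Covering $\mathbb R^n$ by balls of radius $\sqrt h$, we obtain for every fixed $C$
$$\sup_y\mathbb E\gamma_{Ch}(X_h-y)\lesssim\Psi(h). \tag{3.8}$$

Let $\ell=h^{1+\eta}$ and $\phi=\gamma_\ell-\gamma_{2\ell}$. On $E_h$ we have $|e_h|\le h^{\eta/2}\sqrt\ell$. The mean value theorem gives, on this event,
$$|\phi(X-y)-\phi(X_h+\mathcal N_h-y)|\lesssim h^{\eta/2}\gamma_{8\ell}(X_h+\mathcal N_h-y).$$
The conditional mean of the right side is at most $Ch^{\eta/2}\gamma_{Ch}(X_h-y)$. The event $E_h^c$ contributes at most $C\ell^{-n/2}h^{m\eta}\lesssim h^{\eta/2}$, if $m$ is large. Finally, differentiating a Gaussian density with respect to its variance gives
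$$\big|\mathbb E[\phi(X_h+\mathcal N_h-y)\mid\mathcal G_h]\big|\lesssim(\ell/h)\,\gamma_{Ch}(X_h-y).$$

Combining these bounds with (3.8),
$$\Psi(\ell)\le\Psi(2\ell)+Ch^{\eta/2}\Psi(h)\le\Psi(2\ell)+C\ell^{\eta'}\Psi(\ell),\qquad\eta'=\frac{\eta}{2+2\eta}.$$
Thus $\Psi(\ell)\le(1-C\ell^{\eta'})^{-1}\Psi(2\ell)$ for all $\ell$ below a fixed $\ell_0$. The product of these factors over dyadic $\ell\le\ell_0$ converges, and $\Psi(\ell_0)\le1+\ell_0^{-n/2}$. ∎

**Lemma 3.3.** *Fix $x$, $t\le T$ and $\epsilon\in(0,1)$. Let $X$ be an Itô process on $[0,t]$ with*
$$dX_r=\beta_r\,dr+\big(\sigma(r,x,X_r)+\varrho_r\big)\,dW_r.$$
*Suppose that*
$$\lambda_r=(t-r)^{-\epsilon}|\beta_r|^2+(t-r)^{-1-\epsilon}|\varrho_r|^{2/\alpha}$$
*is almost surely integrable on $[0,t]$. Then for every $s<t$, every stopping time $\tau$ and every Borel $g\in L^p(\mathbb R^n)$,*
$$\mathbb E_s\big[g(X_t)^2\mathbf 1_{t\le\tau}\big]\lesssim\|g\|_{L^p}^2\Big((t-s)^{-n/p}+\mathbb E_s\int_s^t\mathbf 1_{r\le\tau}(t-r)^{-n/p}\lambda_r\,dr\Big).$$

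*Proof.* Write $\Lambda_r=\int_r^t\lambda$. We claim that for every $s<t$
$$\mathbb E_s\big[g(X_t)^2e^{-\Lambda_s}\big]\lesssim(t-s)^{-n/p}\|g\|_{L^p}^2. \tag{3.9}$$
This implies the lemma. Indeed, $1=e^{-\Lambda_s}+\int_s^t\lambda_re^{-\Lambda_r}dr$, and so
$$\mathbf 1_{t\le\tau}\le e^{-\Lambda_s}+\int_s^t\mathbf 1_{r\le\tau}\lambda_re^{-\Lambda_r}\,dr.$$
Multiply by $g(X_t)^2$ and apply (3.9) at the times $s$ and $r$.

To prove (3.9), work under $\mathbb P(\cdot\mid E)$, where $E\in\mathcal F_s$ is any event of positive probability. Add to $\mathcal F_s$ an independent exponential variable $\theta$ of mean one. Set
$$\vartheta=\inf\Big\{r\ge s:\int_s^r\lambda\ge\theta\Big\}\wedge t,\qquad \bar X_r=X_{r\wedge\vartheta}+\int_{r\wedge\vartheta}^r\sigma(r',x,X_\vartheta)\,dW_{r'}.$$
On $\{\Lambda_s<\theta\}$ we have $\bar X_t=X_t$. Hence $\mathbb E[g(X_t)^2e^{-\Lambda_s}]\le\mathbb E\,g(\bar X_t)^2$.

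Since $\int_s^\vartheta\lambda\le\theta$, Hölder's inequality gives, for $h\le t-s$,
$$\int_{t-h}^t\mathbf 1_{r\le\vartheta}|\beta_r|\,dr\le\theta^{1/2}h^{(1+\epsilon)/2},\qquad\int_{t-h}^t\mathbf 1_{r\le\vartheta}|\varrho_r|^2\,dr\le\theta^\alpha h^{1+\alpha\epsilon}.$$
By BDG, the oscillation of $\bar X$ on $[t-h,t]$ is $O(h^{1/2})$ in every $L^m$. A second application of BDG, together with the Hölder continuity of $\sigma$, yields
$$\Big\|\bar X_t-\bar X_{t-h}-\int_{t-h}^t\sigma\big(r,x,\bar X_{(t-h)\wedge\vartheta}\big)\,dW_r\Big\|_m\lesssim h^{(1+\alpha\epsilon)/2}.$$
The last integral is Gaussian given the past at time $t-h$. Thus Lemma 3.2 applies to $(t-s)^{-1/2}\bar X_t$, and $\bar X_t$ has a density bounded by $C(t-s)^{-n/2}$. Since $p\ge2$, Hölder's inequality gives (3.9). ∎

We can now prove the occupation estimate. From here on, $\kappa_0=\delta/3$.

**Proposition 3.1.** *Under Assumption 2.1, every solution satisfies, for all $m\geq1$ and all Borel $g$,*
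$$\big\|\,\|g(u)\|_{\mathcal M^{\kappa_0}}\big\|_m\lesssim\|g\|_*,\qquad\big\|\,\|B\|_{\mathcal M^{\kappa_0}}+\|u\|_{\mathcal C^{\kappa_0/2}}\big\|_m\lesssim1.$$

*Proof.* We may assume that $m$ is large and that $\|g\|_*<\infty$. Put $\epsilon=\delta/4$ and $a=n/p+2\epsilon$, so that $1-2/q-a=\delta/2$.

Write $u=v+z$, where $v_t=\int_0^tP_{t-r}B_r\,dr$. Since $\Sigma$ is bounded and $u_0$ is Lipschitz, Lemma 3.1 shows that $Z=1+\|z\|_{\mathcal C^{1-\epsilon}}$ satisfies $\|Z\|_m\lesssim1$ for every $m$. By (3.1) and Cauchy–Schwarz,
$$|v_t|^2\lesssim\int_0^tk_{t-r}*|B_r|^2\,dr,\qquad|\nabla v_t|^2\lesssim\int_0^t(t-r)^{-1/2}k_{t-r}*|B_r|^2\,dr. \tag{3.10}$$
In particular, $\Theta=Z^2+|B|^2+|\nabla v|^2$ is almost surely integrable on $[0,T]\times\mathbb T^d$. Let $\tau$ be the first time at which $\int_0^t\|B_r\|_{L^2}^2dr$ reaches $N$, or $T$ if there is none. No constant below depends on $N$.

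*Step 1: an estimate at one point.* Fix $(t,x)$ and write $h=t-r$. By (2.1), the process $X_r=P_{t-r}u_r(x)$ has the form required in Lemma 3.3, with
$$\beta_r=P_hB_r(x),\qquad\varrho_r=P_h\Sigma_r(x)-\sigma(r,x,X_r).$$

Let $\bar{\mathsf p}_h$ be the heat kernel with the largest diffusivity. It dominates the other heat kernels up to a constant. Hence $|X_r-c|\lesssim\bar{\mathsf p}_h*|u_r-c|(x)$ for every $c\in\mathbb R^n$. Assumption 2.1 and Jensen's inequality now give
$$|\varrho_r|^{2/\alpha}\lesssim h+\inf_c\,\bar{\mathsf p}_h*|u_r-c|^2(x)\lesssim h^{1-\epsilon}Z^2+h\,k_h*|\nabla v_r|^2(x).$$
The last step uses the Hölder continuity of $z$ and the Gaussian Poincaré inequality for $v$. Consequently
$$\lambda_r\lesssim h^{-2\epsilon}\,k_h*\Theta_r(x).$$

By the ordinary and stochastic Fubini theorems, for almost every $(t,x)$ the function $\lambda$ is almost surely integrable and $X_t=u_t(x)$. Put $\bar g(t,x)=\|g(t,x,\cdot)\|_{L^p}$. For these $(t,x)$ and all $s<t$, Lemma 3.3 gives
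$$\mathbb E_s\big[g(t,x,u_t(x))^2\mathbf 1_{t\le\tau}\big]\lesssim\bar g(t,x)^2\Big((t-s)^{-a}+\mathbb E_s\int_s^t\mathbf 1_{r\le\tau}(t-r)^{-a}k_{t-r}*\Theta_r(x)\,dr\Big). \tag{3.11}$$

*Step 2: integration against a weight.* Fix a cylinder $Q_\rho(t_0,x_0)$. For $t\le t_0$ and $s\le s'\le t_0$ define
$$\chi_t(x)=k_{t_0+\rho^2-t}(x-x_0),\qquad H_{s,s'}(F)=\int_s^{s'}\mathbf 1_{t\le\tau}\int_{\mathbb R^d}\chi_tF_t\,dx\,dt.$$
We claim that for $r<s'$ and $x'\in\mathbb R^d$
$$\int_r^{s'}\!\!\int_{\mathbb R^d}\bar g(t,x)^2(t-r)^{-a}k_{t-r}(x-x')\chi_t(x)\,dx\,dt\lesssim\|g\|_*^2(s'-r)^{\delta/2}\chi_r(x'). \tag{3.12}$$

To see this, split $(r,s')$ dyadically towards both endpoints. Each resulting interval $I$ has length equal to its distance from the nearer endpoint. On $I$, both $t-r$ and $t_0+\rho^2-t$ vary by at most a factor of two, so both kernels can be frozen in time. Moreover $t-r\ge|I|$, and for every $x$
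$$\int_I\bar g(t,x)^2\,dt\le\|g\|_*^2|I|^{1-2/q}.$$
By (3.1), the interval $I$ contributes at most $C\|g\|_*^2|I|^{\delta/2}\chi_r(x')$. Summing over $I$ proves (3.12).

Now integrate (3.11) against $\chi_t(x)\,dx\,dt$. The second term is handled by (3.12). The first is handled by (3.12) with $r=s$, integrated in $x'$. Set
$$\Xi_{s'}=Z^2+H_{0,s'}(|B|^2).$$
By (3.10) and (3.1), $1+H_{0,s'}(\Theta)\lesssim\Xi_{s'}$. Therefore
$$\mathbb E_sH_{s,s'}\big(g(u)^2\big)\lesssim\|g\|_*^2(s'-s)^{\delta/2}\,\mathbb E_s\Xi_{s'}.$$
Garsia's lemma turns this into
$$\big\|H_{s,s'}\big(g(u)^2\big)\big\|_m\lesssim\|g\|_*^2(s'-s)^{\delta/2}\big(1+\|H_{0,s'}(|B|^2)\|_m\big). \tag{3.13}$$

*Step 3: absorbing the drift.* We have $|B|^2\lesssim Z^2+|v|^2+g_0(u)^2$. By (3.10), $H_{s,s'}(Z^2+|v|^2)\lesssim(s'-s)\,\Xi_{s'}$. Applying (3.13) to $g_0$ gives
$$\|H_{s,s'}(|B|^2)\|_m\le C(s'-s)^{\delta/2}\big(1+\|H_{0,s'}(|B|^2)\|_m\big). \tag{3.14}$$
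The right side is finite, because $H_{0,t_0}(|B|^2)\lesssim\rho^{-d}N$. If $C(s'-s)^{\delta/2}\le1/2$, it follows that
$$\|H_{0,s'}(|B|^2)\|_m\le2\|H_{0,s}(|B|^2)\|_m+1.$$
A bounded number of iterations gives $\|H_{0,t_0}(|B|^2)\|_m\lesssim1$, uniformly in $N$ and in the cylinder.

Insert this bound into (3.13) and (3.14), with $s=(t_0-\rho^2)_+$ and $s'=t_0$. We have $\chi\gtrsim\rho^{-d}$ on $Q_\rho(t_0,x_0)$. Letting $N\to\infty$, we obtain
$$\Big\|\int_{Q_\rho}g(u)^2\Big\|_m\lesssim\|g\|_*^2\rho^{d+\delta},\qquad\Big\|\int_{Q_\rho}|B|^2\Big\|_m\lesssim\rho^{d+\delta}.$$
The Morrey bounds follow from (3.3). The Hölder bound follows from Lemma 3.1, applied to $u-Pu_0$. ∎

We use the continuous version of $u$ from now on.

**Proposition 3.2.** *Under Assumptions 2.1 and 2.2, the random variable $\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_{\mathcal M^0}$ is tight.*

*Proof.* The function $\nabla Pu_0$ is bounded and solves the heat equation. Inequality (3.7) with $c=0$ therefore gives $\|\nabla^2Pu_0\|_{\mathcal M^0}\lesssim1$. It remains to treat $\bar u=u-Pu_0$.

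Fix a direction $e_i$. For $h\in(0,1)$ let $\partial^hf=(f(\cdot+he_i)-f)/h$. Then $\partial^h\bar u$ solves the equation of Lemma 3.1 with
$$f=0,\qquad S=\partial^h\Sigma,\qquad\operatorname{div}F=\partial_i\int_0^1B(\cdot+\theta he_i)\,d\theta.$$
In particular $\|F\|_{\mathcal M^{\kappa_0}}\le\|B\|_{\mathcal M^{\kappa_0}}$. As long as $\|u_t\|_{L^\infty}\le R$, inequality (3.5) gives
$$|S|\le K+G_h|\partial^hu|,\qquad G_h(t,x)=g_R(t,x,u_t(x))+g_R(t,x,u_t(x+he_i)).$$
Apply Proposition 3.1 to $g_R$ and to its translate in $x$. For each $R$, the moments of $\|G_h\|_{\mathcal M^{\kappa_0}}$ are then bounded uniformly in $h$.

Let $\tau$ be the first time at which $\|u_t\|_{L^\infty}$ exceeds $R$ or $\|\mathbf 1_{[0,t]}G_h\|_{\mathcal M^{\kappa_0}}$ exceeds $N$, capped at $T$. Choosing first $R$ and then $N$ makes $\mathbb P(\tau<T)$ as small as we wish, uniformly in $h$ and $u$.

Let $\zeta$ solve the linear equation with data $F$ and $\mathbf 1_{[0,\tau]}S$. It agrees with $\partial^h\bar u$ on $[0,\tau]$. Put $\Lambda=\sup_{t\le\tau}\|\zeta_t\|_{L^\infty}$. Since $\Lambda\le2\|\bar u\|_{L^\infty}/h$, all moments of $\Lambda$ are finite. For large $m$, Lemma 3.1 gives
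$$\big\|\,\|\zeta\|_{\mathcal C^{\kappa_0/2}}+\|\nabla\zeta\|_{\mathcal M^{\kappa_0/2}}\big\|_m\le C_N(1+\|\Lambda\|_m).$$
On the other hand, mollify $\zeta$ in space at scale $\rho$ and move $\partial^h$ onto the mollifier. This gives
$$\Lambda\le\rho^{\kappa_0/2}\|\zeta\|_{\mathcal C^{\kappa_0/2}}+C\rho^{-1}\|\bar u\|_{L^\infty}.$$
Choose $\rho$ with $C_N\rho^{\kappa_0/2}\le1/2$. The last two inequalities then give a bound independent of $h$.

Thus $\|\partial^h\bar u\|_{L^\infty}+\|\nabla\partial^h\bar u\|_{\mathcal M^0}$ is tight, uniformly in $h$. Let $h\to0$ along a sequence. Weak lower semicontinuity of both norms and Fatou's lemma complete the proof. ∎

## 4. Proof of Theorem 2.1

Part 2 follows from Propositions 3.1 and 3.2. Part 3 is the next proposition.

**Proposition 4.1.** *Under Assumptions 2.1 and 2.2, estimate (2.2) holds for any two solutions on a common filtered space that are driven by the same $W$.*

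Taking $u_0=\tilde u_0$ gives pathwise uniqueness. Assuming Proposition 4.1 for the moment, we prove existence by the argument of Gyöngy and Krylov [GK96].

Let $b_l$ and $\sigma_l$ be the mollifications in $y$, at scale $1/l$, of $b\mathbf 1_{|b|\le l}$ and $\sigma$. They are bounded and Lipschitz in $y$, so the corresponding equation has a solution $u^l$ adapted to $W$. For large $l$ they satisfy Assumption 2.1 with constant $2K$. Moreover $b_l\to b$ in $L^1_{\rm loc}$, and $\sigma_l\to\sigma$ uniformly. By Proposition 3.1, the laws of the $u^l$ are tight on $C([0,T]\times\mathbb T^d)$.

Suppose that, along a subsequence, copies of $u^l$ converge uniformly to some $u$, almost surely. We claim that
$$b_l(u^l)\to b(u)\ \text{ in }L^1(\Omega\times[0,T]\times\mathbb T^d),\qquad b(u)\in L^2(\Omega\times[0,T]\times\mathbb T^d). \tag{4.1}$$

Let $O\subset[0,T]\times\mathbb T^d\times\{|y|<R\}$ be a Borel set of Lebesgue measure $|O|$. The points $x$ whose section $O_x$ has measure larger than $|O|^{1/2}$ form a set of measure at most $|O|^{1/2}$. Apply Proposition 3.1 to $\mathbf 1_O$ restricted to the remaining $x$. This gives
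$$\mathbb E\int_0^T\!\!\int_{\mathbb T^d}\mathbf 1_O(t,x,u^l_t(x))\,dx\,dt\le T|O|^{1/2}+C_R|O|^{1/\max(p,q)}.$$
The same bound holds for $u$: for open $O$ by Fatou's lemma, and then for Borel $O$ by outer regularity.

It follows that $(b_l-b_j)(u^l)$ and $(b_j-b)(u)$ tend to zero in measure as $j,l\to\infty$. For fixed $j$ we also have $b_j(u^l)\to b_j(u)$. Hence $b_l(u^l)\to b(u)$ in measure. This sequence is bounded in $L^2$ by Proposition 3.1, which proves (4.1).

Now take any two subsequences and apply Skorokhod's theorem to the triples $(u^l,u^{l'},W)$. By (4.1) and the convergence theorem for stochastic integrals [GK96, Lemma 3.1], we can pass to the limit in the equations tested against smooth functions. The limits are two solutions with the same noise and the same initial datum, so they coincide. By [GK96, Lemma 1.1], the sequence $u^l$ converges in probability on the original space. Its limit is adapted to $W$, and it is a solution by (4.1). This proves part 1.

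It remains to prove Proposition 4.1. We deduce it from the following linear estimate, whose proof closes the section.

**Proposition 4.2.** *Let $\kappa\in(0,1)$ and $N\ge1$, and let $\tau_0\le T$ be a stopping time. Let $Y$ be a continuous adapted $L^2$-valued process on $[0,\tau_0]$, with deterministic $Y_0$ and*
$$dY=(\operatorname{div}F+f)\,dt+S\,dW.$$
*Assume that $Y$ and $\nabla Y$ are bounded by a deterministic constant, and that $f$ is almost surely square integrable. Let $G\ge0$ satisfy $\|\mathbf 1_{[0,\tau_0]}G\|_{\mathcal M^\kappa}\le N$. With $\mathcal E=|\nabla Y|+G|Y|$, suppose that*
$$F:\nabla Y\ge N^{-1}|\nabla Y|^2-G^2|Y|^2,\qquad|F|\le N\mathcal E,\qquad|f|\le G\mathcal E,\qquad|S|\le G|Y|.$$
*Then $\mathbb E\|Y_\tau\|_{L^2}^2\le C\|Y_0\|_{L^2}^2$ for every stopping time $\tau\le\tau_0$, where $C=C(N,\kappa,d,n,T)$.*

*Proof of Proposition 4.1.* Put $w=u-\tilde u$. By Proposition 3.1, we can choose $R>L$ so that $|u|,|\tilde u|\le R$ everywhere with probability at least $1-\varepsilon/3$. Constants may now depend on $R$ and on the constants in Assumption 2.2.

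*Step 1: the transformation.* Let $\nu=\min_i\nu_i$, $\bar\nu=\max_i\nu_i$ and $\eta=\nu/(8\bar\nu)$. For each $x$ consider
$$\mathcal L_x=\partial_t+\tfrac12\sigma\sigma^*(\cdot,x,\cdot):\nabla_y^2+b^R(\cdot,x,\cdot)\cdot\nabla_y-\mu.$$
By (3.6) and a Neumann series, $\mathcal L_x:\mathbb W\to\mathbb L$ is invertible for large $\mu$, and (3.6) remains valid for it. Fix $\mu$ so large that
$$U(\cdot,x,\cdot)=-\mathcal L_x^{-1}b^R(\cdot,x,\cdot)\qquad\text{satisfies}\qquad|\nabla_yU|\le\eta.$$

By our assumptions and the embedding of $\mathbb W$, the map $x\mapsto\mathcal L_x$ is Lipschitz in operator norm. Hence $x\mapsto U(\cdot,x,\cdot)$ is Lipschitz with values in $\mathbb W$. In particular, $U$ and $\nabla_yU$ are Lipschitz in $x$, uniformly in $(t,y)$. Also $g_1=M|\nabla_y^2U|$ satisfies $\|g_1\|_*<\infty$. Define
$$J=I+\nabla_yU(u),\qquad\tilde J=I+\nabla_yU(\tilde u),\qquad Y=w+U(u)-U(\tilde u),$$
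$$\Gamma=1+(g_1+g_R)(u)+(g_1+g_R)(\tilde u).$$
Then $|Y-w|\le\eta|w|$.

Let $\tau_0$ be the first time, capped at $T$, at which $|u|$ or $|\tilde u|$ exceeds $R$ somewhere, or one of the following norms on $[0,t]$ exceeds $N_0$:
$$\|\nabla u\|_{L^\infty},\qquad\|\nabla\tilde u\|_{L^\infty},\qquad\|\Delta\tilde u\|_{\mathcal M^0},\qquad\|\Gamma\|_{\mathcal M^{\kappa_0}}.$$
By Propositions 3.1 and 3.2, we can fix $N_0$ so that $\mathbb P(\tau_0<T)\le2\varepsilon/3$. From now on we work on $[0,\tau_0]$, and constants may also depend on $N_0$.

*Step 2: the equation for $Y$.* We know that $\Delta u\in L^2$. Hence, for almost every $x$, the process $u_\cdot(x)$ is an Itô process with drift $D\Delta u+B$ and diffusion coefficient $\Sigma$.

Let $U^l$ be the mollification of $U$ in $y$ at scale $1/l$. The set $\{U(\cdot,x,\cdot):x\in\mathbb T^d\}$ is compact in $\mathbb W$. Therefore $U^l\to U$ in $\mathbb W$, uniformly in $x$. Thus $U^l$ and $\nabla_yU^l$ converge uniformly, and $\|\mathcal L_xU^l+b^R\|_*\to0$.

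Apply Itô's formula to $U^l(t,x,u_t(x))$. By Proposition 3.1, $(\mathcal L_xU^l+b^R)(u)\to0$ in $L^2$. Passing to the limit gives the identity
$$d\big(u+U(u)\big)=\big(JD\Delta u+\mu U(u)\big)\,dt+J\sigma(u)\,dW$$
in $L^2(\mathbb T^d)$. The same holds for $\tilde u$.

Next, $|\nabla_y^2U^l|\lesssim g_1$ pointwise. The spatial gradient of the Lipschitz function $x\mapsto\nabla_yU^l(t,x,u_t(x))$ is therefore bounded by $C\Gamma$. A weak limit shows that $J_t\in H^1$ for almost every $t$. Together with (3.4) and (3.5), we obtain
$$|\nabla J|\lesssim\Gamma,\qquad|J-\tilde J|+|\sigma(u)-\sigma(\tilde u)|\lesssim\Gamma|w|. \tag{4.2}$$

Subtracting the two Itô formulas gives $dY=(\operatorname{div}F+f)\,dt+S\,dW$, where
$$F=JD\nabla w,\qquad S=J\sigma(u)-\tilde J\sigma(\tilde u),$$
$$f=-\sum_i(\partial_iJ)D\,\partial_iw+(J-\tilde J)D\Delta\tilde u+\mu(Y-w).$$
The field $f$ is square integrable, because $\nabla w$, $J$ and $\tilde J$ are bounded.

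*Step 3: the hypotheses of Proposition 4.2.* The function $Y$ is bounded and uniformly Lipschitz in $x$. Since $\nabla_yU$ is Lipschitz in $x$, the explicit dependence of $U$ on $x$ contributes at most $C|w|$ to $\nabla(Y-w)$. The dependence through $u$ and $\tilde u$ contributes $(J-I)\nabla w+(J-\tilde J)\nabla\tilde u$. Hence
$$|\nabla Y-\nabla w|\le\eta|\nabla w|+C\Gamma|w|.$$
It follows that $|\nabla w|\lesssim|\nabla Y|+\Gamma|Y|$, and that
$$F:\nabla Y\ge(\nu-3\eta\bar\nu)|\nabla w|^2-C\Gamma|w||\nabla w|\ge\frac\nu8|\nabla Y|^2-C\Gamma^2|Y|^2.$$
By (4.2),
$$|S|\lesssim\Gamma|Y|,\qquad|f|\lesssim\Gamma|\nabla Y|+\big(\Gamma^2+\Gamma|\Delta\tilde u|\big)|Y|.$$

Take $G=C\big(\Gamma+(\Gamma|\Delta\tilde u|)^{1/2}\big)$ with $C$ large. By Cauchy–Schwarz,
$$\int_{Q_\rho}\mathbf 1_{[0,\tau_0]}\Gamma|\Delta\tilde u|\le N_0^2\rho^{d+\kappa_0}.$$
Thus Proposition 4.2 applies, with $\kappa=\kappa_0/2$ and a deterministic $N$.

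Apply it at the first time at which $\|Y_t\|_{L^2}$ reaches a level $A>0$, capped at $\tau_0$. This gives
$$\mathbb P\Big(\sup_{t\le\tau_0}\|Y_t\|_{L^2}>A\Big)\le CA^{-2}\|Y_0\|_{L^2}^2.$$
If $Y_0\ne0$, take $A$ to be a large multiple of $\|Y_0\|_{L^2}$. If $Y_0=0$, let $A\downarrow0$. Since $|Y|\asymp|w|$, we obtain (2.2). ∎

*Proof of Proposition 4.2.* In this proof $\|\cdot\|$ is the norm of $L^2(\mathbb T^d)$, and constants depend only on $N,\kappa,d,n,T$. Fix $\tau\le\tau_0$, and set $G$ and $\mathcal E$ equal to zero after $\tau$. The quantity
$$\mathcal D=\mathbb E\int_0^\tau\|\mathcal E\|^2\,dt$$
is finite by the boundedness assumptions. The main point is the following inequality, valid for $\rho\in\{1,\frac12,\frac14,\dots\}$:
$$\mathbb E\int_0^\tau\|GY\|^2\,dt\lesssim\rho^{2\kappa}\Big(\|Y_0\|^2+\mathcal D+\rho^{-2}\,\mathbb E\int_0^\tau\|Y\|^2\,dt\Big). \tag{4.3}$$

*Step 1: oscillation in time.* Let $\psi$ be a fixed smooth function supported in the unit ball. Put $\psi_\rho=\rho^{-d}\psi(\cdot/\rho)$ and $V=\psi_\rho*Y$. Divide time into consecutive intervals $I$ of length $\rho^2$.

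For each $x$, the process $V(x)$ is an Itô process. Its drift is bounded by $C\rho^{-d}\int_{\mathbb B_\rho(x)}(\rho^{-1}+G)\mathcal E$, and its diffusion coefficient by $C\rho^{-d}\int_{\mathbb B_\rho(x)}\mathcal E$. We also have $\int_{I\times\mathbb B_\rho(x)}(\rho^{-1}+G)^2\lesssim\rho^d$. Cauchy–Schwarz and Doob's inequality therefore give
$$\mathbb E\,\big(\operatorname{osc}_IV_{\cdot\wedge\tau}(x)\big)^2\lesssim\rho^{-d}\,\mathbb E\int_{I\times\mathbb B_\rho(x)}\mathcal E^2.$$

For $t\in I\cap[0,\tau]$, compare $V_t(x)$ with its average over the preceding interval, or with $V_0(x)$ if $I$ is the first interval. Summing over $I$ and integrating in $x$, we obtain
$$\mathbb E\sum_I\int_{\mathbb T^d}\sup_{t\in I\cap[0,\tau]}|V_t(x)|^2\,dx\lesssim\|Y_0\|^2+\mathcal D+\rho^{-2}\,\mathbb E\int_0^\tau\|V\|^2\,dt. \tag{4.4}$$

*Step 2: proof of (4.3).* Divide $\mathbb T^d$ into cubes $\square$ of side $\rho$. Then $\int_{I\times\square}G^2\lesssim\rho^{d+2\kappa}$. By the rescaled Sobolev embedding,
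$$\sup_\square|V_t|^2\lesssim\rho^{-d}\sum_{|\mathbf j|\le d}\int_\square|(\partial^{\mathbf j}\psi)_\rho*Y_t|^2.$$
Applying (4.4) to each $\partial^{\mathbf j}\psi$ yields
$$\mathbb E\int_0^\tau\|G\,(\psi_\rho*Y)\|^2\,dt\lesssim\rho^{2\kappa}\Big(\|Y_0\|^2+\mathcal D+\rho^{-2}\sum_{|\mathbf j|\le d}\mathbb E\int_0^\tau\|(\partial^{\mathbf j}\psi)_\rho*Y\|^2\,dt\Big). \tag{4.5}$$
If $\int\psi=0$, then $\|(\partial^{\mathbf j}\psi)_\rho*Y\|\lesssim\rho\|\nabla Y\|$ for all $\mathbf j$. In that case the last term in the bracket is at most $C\mathcal D$.

Let $\varphi$ be a mollifier supported in the unit ball, and take $\psi=\varphi_{1/2}-\varphi$. Then
$$Y=\varphi_\rho*Y+\sum_{j\ge0}\psi_{2^{-j}\rho}*Y.$$
Apply (4.5) to each term and use Minkowski's inequality. The series converges because $\kappa>0$, and (4.3) follows.

*Step 3: the energy inequality.* By the hypotheses and Young's inequality,
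$$-2F:\nabla Y+2f\cdot Y+|S|^2\le-(2N)^{-1}\mathcal E^2+(N+6)G^2|Y|^2.$$
The stochastic integral in Itô's formula for $\|Y\|^2$ has bounded quadratic variation, so its mean is zero. Hence
$$\mathbb E\|Y_\tau\|^2+(2N)^{-1}\mathcal D\le\|Y_0\|^2+(N+6)\,\mathbb E\int_0^\tau\|GY\|^2\,dt.$$
Insert (4.3) and choose $\rho$ small enough to absorb $\mathcal D$. This gives
$$\mathbb E\|Y_\tau\|^2\lesssim\|Y_0\|^2+\mathbb E\int_0^\tau\|Y\|^2\,dt.$$
Replace $\tau$ by $\tau\wedge t$ and apply Grönwall's lemma. ∎

## 5. Examples

**Proposition 5.1.** *The conclusions of Theorem 2.1 hold for (CF) and (SW), for all $d\ge1$ and $n\ge2$.*

*Proof.* For (CF), set $b(0)=0$ and choose $p>n$ with $\beta p<n$. Then $g_0=|y|^{-\beta}\mathbf 1_{|y|\le1}$ belongs to $L^p$, and $|b|\le1+g_0$.

For (SW), choose $p>n$ with $(1-\alpha)p<n$. Then $|\nabla\sigma|\lesssim|y|^{\alpha-1}\mathbf 1_{|y|\le1}$ belongs to $L^p$. The $f_j$ are locally bounded and the $c_j$ are Lipschitz, so the conditions on $b$ hold with $g_0=0$.

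In both cases, take $q$ large enough that $\delta>0$. ∎

The noise is needed for uniqueness. Take (CF) with the plus sign and $u_0=0$, and remove the noise. Then $u_t=((1+\beta)t)^{1/(1+\beta)}e$ is a solution for every unit vector $e$.

The last example transfers a familiar scaling obstruction from SDEs to (1.1).

**Proposition 5.2.** *If $n/p+2/q>1$, then part 1 of Theorem 2.1 fails for $\sigma=I$, $u_0=0$ and some $b=b(t,y)\in\mathbb L$.*

*Proof.* Let $b(t,y)=t^{-1/2}\mathbf 1_{|y|\le\sqrt t}\,e_1$. Then
$$\|b\|_{\mathbb L}^q=C\int_0^Tt^{-q(1-n/p)/2}\,dt<\infty.$$
Suppose that existence and pathwise uniqueness hold. Every spatial translate of the solution is again a solution, so $u_t(x)=X_t$ does not depend on $x$. Hence
$$dX=b(t,X)\,dt+dW,\qquad\int_0^T|b(t,X_t)|^2\,dt<\infty\quad\text{almost surely}.$$
By Girsanov's theorem and localisation, the law of $X$ is absolutely continuous with respect to Wiener measure.

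However, $\int_0^Tt^{-1}\mathbf 1_{|W_t|\le\sqrt t}\,dt=\infty$ almost surely. This follows from the ergodic theorem for the stationary Ornstein–Uhlenbeck process $e^{s/2}W_{e^{-s}}$. The same integral must then diverge along $X$, which is a contradiction. ∎
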